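# Exact Tail Laws and Heights of Rogue Heat and Diffusion Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the probability and the height of rogue waves in the nonlinear heat (porous medium) equation with diffusivity $|U|^{m-1}$, $m>1$, driven by short-range additive Gaussian noise. A peak of height $A$ has probability $e^{-(1+o(1))I_d(A)}$. The rate $I_d(A)$ is a constant times $A^{(m+3)/2}$ in one dimension, $A^{m+1}/\log A$ in two dimensions and $A^{m+1}$ in higher dimensions. The constant is explicit in two dimensions and is given by a deterministic variational problem otherwise. We deduce the height of the tallest wave in a large domain, with its exact constant. In every dimension the nonlinearity makes this wave lower than in the linear theory.

## I. Introduction

Diffusion with a state-dependent coefficient governs radiative heat transfer, gas flow in porous media, groundwater infiltration and population spreading [1]. Such systems are often driven by fluctuating sources, and their largest excursions can matter more than their average behavior. For water waves, such excursions are called rogue waves, and their probabilities have been studied by large deviation methods [2].

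Bayındır [3] carried this notion over to diffusion. He simulated two noisy nonlinear heat models in one dimension, observed large peaks and dips, and attributed them to modulation instability. The evidence was numerical, and a precise criterion for a rogue heat wave was left open.

Several related results are known. For stochastic porous medium equations there are moment bounds for the supremum [4], existence results with space-time white noise [5], and small-noise large deviation principles in weaker topologies [6, 7]. Bernard, Fedorenko, Le Doussal and Rosso [8] predicted and simulated the exponents of typical fluctuations in one dimension. Spatial extremes have been analyzed when the diffusion term is linear [9, 10]. To our knowledge, neither the sharp tail nor the growth of the tallest peak has been established for the porous medium equation.

In this paper we obtain both, with exact constants, for all $m>1$ and in all dimensions. The main step is to subtract the solution of a linear stochastic equation whose random diffusivity is that of the solution itself. The subtracted field has only logarithmic size, and what remains can be symmetrized path by path.

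We adapt several known tools: stochastic Moser iteration [4, 11], concentration comparison in the manner of Talenti, Bandle and Vázquez [12], sharp smoothing estimates [13], and the Boué–Dupuis formula [14], which is also used for tail estimates in [15]. Working on a logarithmic range of scales in two dimensions is familiar from [16].

## II. Methodology

### A. The models

Both models of [3] have diffusivity $D(U)=D_0|U|^{m-1}$, with $D_0=1$ in Model 1 and $D_0=m$ in Model 2. The absolute value is the usual extension to signed solutions.

The input in [3] is a random number of size at most $0.05$, drawn at each grid point and time step. If it were a bounded source term, the maximum principle would confine Model 1 to $[4.1,6.9]$ for $t\le18$, whereas a range of about $[0,10]$ is reported. We therefore treat the input as white in time, with a finite correlation length in place of the grid spacing:

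$$dU=\nabla\cdot(D(U)\nabla U)\,dt+\sigma\,dW,\qquad W=\rho*\beta,\qquad 0\le t\le T. \tag{1}$$

The domain is the torus $\mathbb T=(\mathbb R/2L\mathbb Z)^d$, and $\beta$ is a cylindrical Wiener process on $L^2(\mathbb T)$. The kernel $\rho\in C_c^\infty(\mathbb R^d)$ is nonnegative and radially nonincreasing, with $\int\rho=1$. The initial condition is smooth, with $|U_0|\le M$. We use the unique variational solution [17], and all spatial suprema are essential suprema. Constants $C$ never depend on $L$ or on the height $A$.

The substitution $U(t)=\alpha V(D_0\alpha^{m-1}t)$, with $\alpha^{m+1}=\sigma^2/D_0$, reduces (1) to the case $D_0=\sigma=1$. We use this normalization in all proofs and put $\Phi(u)=\int_0^uD$. For a predictable control $f$ with cost $\mathcal E(f)=\frac12\|f\|^2_{L^2_{t,x}}$, we consider

$$du=\nabla\cdot(D(u)\nabla u)\,dt+\rho*f\,dt+dW,\qquad u(0)=U_0. \tag{2}$$

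To justify pointwise calculations, we replace $D$ by a smooth, even, positive function $D_\nu\le D+1$. It equals $D$ for $\nu\le|u|\le1/\nu$ and is constant for large $|u|$. After subtracting $W+\int_0^t\rho*f$, the regularized equation is a classical uniformly parabolic problem [18], so its solutions are smooth in $x$.

For deterministic $f$ these solutions converge to the solution of (2) in probability in $C([0,T];H^{-1})$ as $\nu\to0$. This is the standard monotonicity estimate in $H^{-1}$, combined with the uniform $L^p$ bounds given by Itô's formula. All our estimates are uniform for sufficiently small $\nu$. Upper bounds on suprema and lower bounds on smooth averages therefore pass to the limit.

We write $\bar u[h]$ for the solution of the deterministic problem

$$\bar u_t=\nabla\cdot(|\bar u|^{m-1}\nabla\bar u)+h\quad\text{on }\mathbb R^d,\qquad\bar u(0)=0.$$

It obeys the comparison principle and depends continuously on $h$ in $L^1$ [1].

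### B. A bound for the noise

The first estimate does not depend on the regularity of the diffusivity.

**Lemma 1.** *Let $\chi\ge0$ be smooth on $\mathbb T$. Let $a$ be adapted, bounded and smooth in $x$, with $a\ge1$ and $a|\nabla\chi|^2\le1$. Suppose that*

$$dy=\nabla\cdot(a\nabla y)\,dt+dW,\qquad y(0)=\lambda\chi,\qquad0\le\lambda\le4.$$

*Put $\Gamma=\log(1+\int e^{-\chi})$. For $s\ge1$, with probability at least $1-Ce^{-s}$,*

$$|y-\lambda\chi|\le\chi+\Gamma+Cs\quad\text{on }[0,T]\times\mathbb T.$$

*Proof.* Let $w=\pm(y-\lambda\chi)-\chi$. Then $w(0)=-\chi$ and

$$dw=\nabla\cdot(a\nabla w+ca\nabla\chi)\,dt\pm dW,\qquad |c|\le5.$$

For $p=1,2,4,\dots$, set

$$X_p=\frac1p\log\int e^{pw},\qquad S_p=\sup_tX_p,\qquad\varphi=e^{pw/2}/\|e^{pw/2}\|_2.$$

Itô's formula and Young's inequality give

$$dX_p\le\Big(Cp-\frac2p\|\nabla\varphi\|_2^2\Big)dt+dN_p,\qquad X_p(0)\le\Gamma.$$

The martingale $N_p$ satisfies $d\langle N_p\rangle=\|\rho*\varphi^2\|_2^2\,dt\le\|\rho\|_2^2\,dt$.

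Nash's inequality holds uniformly for $L\ge1$ and yields

$$1+\|\nabla\varphi\|_2^2\ge C^{-1}\|\varphi\|_1^{-4/d}=C^{-1}e^{(2p/d)(X_p-X_{p/2})}.$$

For $p\ge2$, the drift of $X_p$ is thus at most $-p$ whenever $X_p\ge S_{p/2}+C(\log p)/p$.

For fixed $t'$, the exponential martingale inequality gives

$$\mathbb P\Big(\sup_{t\ge t'}\{\pm(N_p(t)-N_p(t'))-p(t-t')\}>z\Big)\le e^{-2pz/\|\rho\|_2^2}.$$

Apply this on a time grid of mesh $p^{-2}$, with $z=C(s+\log p)/p$. Outside an event of probability $Ce^{-s}/p$, we get

$$N_p(t)-N_p(t')-p(t-t')\le2z+2/p\qquad\text{for all }t'\le t.$$

This gives $S_1\le\Gamma+Cs$. For $p\ge2$, consider the last time before $t$ at which $X_p\le\max\{\Gamma,S_{p/2}+C(\log p)/p\}$. We obtain

$$S_p\le\max\{\Gamma,S_{p/2}\}+C(s+\log p)/p.$$

Summing over dyadic $p$ shows that $\sup w\le\Gamma+Cs$. ∎

### C. Symmetrization

Let $\Omega\subset\mathbb R^d$ be a ball. We call $v:[0,T]\times\bar\Omega\to\mathbb R$ *admissible with source $h$* if the following conditions hold.

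- It is smooth in $x$ and absolutely continuous in $t$ with values in $C(\bar\Omega)$.
- It is negative at $t=0$ and on $\partial\Omega$.
- For some bounded $a\ge0$, smooth in $x$,

$$v_t=\nabla\cdot(a\nabla v)+h\quad\text{and}\quad a\ge D(v)\qquad\text{on }\{v>0\}.$$

We extend $v_+$ by zero, and write $E^*$ for the centered ball with the volume of $E$.

**Lemma 2.** *Let $v$ be admissible with source $h$. Let $\bar h\ge0$ belong to $L^2_tC^j_x$ for every $j$, and be radially nonincreasing with bounded support. Suppose that $\int_Eh\le\int_{E^*}\bar h$ for almost every $t$ and all $E\subset\Omega$. Then $v\le\|\bar u[\bar h]\|_\infty$.*

*Proof.* Let $\bar u_\theta$ be the solution with source $\bar h$ and constant initial value $\theta>0$. It is at least $\theta$, smooth in $x$ and radially nonincreasing. The function

$$\mathcal X(t)=\max_{E\subset\Omega}\Big(\int_Ev-\int_{E^*}\bar u_\theta\Big)=\max_{s\ge0}\int_0^s(v^*-\bar u^*)$$

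is absolutely continuous and vanishes at $t=0$. Here $v^*$ and $\bar u^*$ are the decreasing rearrangements of $v_+$ and $\bar u_\theta$ as functions of volume. Both are continuous.

Consider a time of differentiability at which $\mathcal X>0$. Let $E$ be a maximizer, of volume $s$. Then $v^*(s)=\bar u^*(s)=:k>0$, and $\{v>k\}\subset E\subset\{v\ge k\}$ up to null sets. Define the flux

$$J(k')=-\int_{\{v>k'\}}\nabla\cdot(a\nabla v).$$

It is right-continuous, and integration by parts gives

$$\int_k^{k'}J=\int_{\{k<v<k'\}}a|\nabla v|^2.$$

In particular $J(k)\ge0$. On $\{v=k\}$, the field $a\nabla v$ and hence its divergence vanish almost everywhere.

Let $\Sigma(s)$ be the perimeter of $E^*$, and let $c=-(\bar u^*)'(s)\ge0$. Differentiating with $E$ held fixed, we find

$$\mathcal X'=\int_Ev_t-\int_{E^*}\partial_t\bar u_\theta\le-J(k)+D(k)\,c\,\Sigma(s)^2.$$

If $c=0$, this is nonpositive. If $c>0$, maximality provides $s_n\uparrow s$ with $v^*(s_n)\ge k_n:=\bar u^*(s_n)>k$. The layer $\{k<v<k_n\}$ then has volume at most $s-s_n$, and every superlevel set with level in $(k,k_n)$ has volume at least $s_n$. The coarea, isoperimetric and Cauchy–Schwarz inequalities give

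$$\int_k^{k_n}J\ge D(k)\frac{\Sigma(s_n)^2(k_n-k)^2}{s-s_n}.$$

Dividing by $k_n-k$ and passing to the limit yields $J(k)\ge D(k)c\Sigma(s)^2$.

Thus $\mathcal X'\le0$ almost everywhere on $\{\mathcal X>0\}$, and $\mathcal X\equiv0$. As $\theta\downarrow0$ we have $\bar u_\theta\downarrow\bar u[\bar h]$. Hence $\int_Ev\le|E|\,\|\bar u[\bar h]\|_\infty$ for every $E$. ∎

### D. Sharp smoothing

**Lemma 3.** *Let $v$ be admissible with source $h$, and let $k>0$. There are positive operators $P_{s,t}$, contractive on every $L^p$, such that*

$$(v(t)-k)_+\le P_{s,t}(v(s)-k)_++\int_s^tP_{t',t}|h(t')|\,dt', \tag{3}$$

$$\|P_{s,t}\|_{L^2\to L^\infty}\le[8\pi D(k)(t-s)]^{-d/4}. \tag{4}$$

*Proof.* Take the evolution on $\mathbb R^d$ generated by $\nabla\cdot(a_k\nabla)$, where $a_k=\max\{a,D(k)\}$ in $\Omega$ and $a_k=D(k)$ outside. Then $(v-k)_+$ is a weak subsolution with source $|h|$, which gives (3).

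For (4), we use the logarithmic Sobolev inequality [19, Theorem 8.14]:

$$\int\varphi^2\log\varphi^2\le\frac b\pi\|\nabla\varphi\|_2^2-d\Big(1+\frac12\log b\Big),\qquad\|\varphi\|_2=1,\quad b>0.$$

Let $w\ge0$ solve the homogeneous equation. Let $q=1/p$ decrease linearly from $1/2$ to $0$ during the time $\tau=t-s$. With $\varphi=w^{p/2}/\|w^{p/2}\|_2$,

$$\frac d{dt}\log\|w\|_p\le\frac1{2\tau}\int\varphi^2\log\varphi^2-4q(1-q)D(k)\|\nabla\varphi\|_2^2.$$

Choose $b=8\pi D(k)\tau q(1-q)$ and integrate. Since $\int_0^{1/2}\log(q(1-q))\,dq=-1$, we obtain (4). ∎

## III. Results and Discussion

Define the constants

$$c_m=\inf\{\mathcal E(g):0\le g\in C_c^\infty((0,1)\times\mathbb R),\ \sup\bar u[g](1,\cdot)>1\},$$

and, for $d\ge3$,

$$c_{m,\rho}=\inf\{\mathcal E(g):S>0,\ 0\le g\in C_c^\infty((0,S)\times\mathbb R^d),\ \sup\bar u[\rho*g](S,\cdot)>1\}.$$

The rate of a rogue wave of height $A$ is

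$$I_d(A)=\begin{cases}\dfrac{c_m}{\sigma^2}\sqrt{\dfrac{D_0}{T}}\;A^{(m+3)/2},&d=1,\\[3mm]\dfrac{16\pi D_0}{(m-1)(m+1)^2\sigma^2}\,\dfrac{A^{m+1}}{\log A},&d=2,\\[3mm]\dfrac{c_{m,\rho}D_0}{\sigma^2}\,A^{m+1},&d\ge3.\end{cases}$$

**Theorem 1 (probability of a rogue wave).** *Let $m>1$ and $T>0$. As $A\to\infty$, uniformly in $L\ge A^{m^2+1}$ and $|U_0|\le M$,*

$$\log\mathbb P\Big(\sup_{|x|<1}U(T,x)>A\Big)\sim\log\mathbb P\Big(\sup_{t\le T}\sup_{|x|<1}|U(t,x)|>A\Big)\sim-I_d(A).$$

*Moreover $0<c_{m,\rho}<\infty$, and*

$$\sqrt{\frac\pi2}\Big(\frac4{m+3}\Big)^2\Big(\frac{m-1}{m+3}\Big)^{(m-1)/2}\le c_m\le\sqrt{\frac\pi2}. \tag{5}$$

**Theorem 2 (the tallest wave).** *As $L\to\infty$, each of $\sup_{\mathbb T}U(T)$, $-\inf_{\mathbb T}U(T)$ and $\sup_{[0,T]\times\mathbb T}|U|$, divided by $A_L$, tends to $1$ in probability, where*

$$A_L=\begin{cases}\Big(\dfrac{\sigma^2}{c_m}\sqrt{\dfrac T{D_0}}\,\log L\Big)^{2/(m+3)},&d=1,\\[3mm]\Big(\dfrac{(m^2-1)\sigma^2}{8\pi D_0}\,\log L\,\log\log L\Big)^{1/(m+1)},&d=2,\\[3mm]\Big(\dfrac{d\,\sigma^2}{c_{m,\rho}D_0}\,\log L\Big)^{1/(m+1)},&d\ge3.\end{cases}$$

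In the proofs we assume only that $L\ge cA^{m^2+1}$ for some fixed $c>0$. We may therefore replace $A$ by any fixed multiple of itself. Throughout, $0<\varepsilon<1$ is fixed and $A$ is large.

### A. The deterministic cost of a peak

**Proposition 4.** *The assertions about $c_m$ and $c_{m,\rho}$ hold. If $v$ is admissible with source $\rho*f$, where $f$ has bounded support and $\mathcal E(f)\le(1-\varepsilon)I_d(A)$, then $v\le A$.*

*Proof for $d\ne2$.* For a source $h$ in dimension one, (3), (4) and the Cauchy–Schwarz inequality give

$$v\le k+\Big(\frac T{2\pi D(k)}\Big)^{1/4}\|h\|_2.$$

For $d\ge3$ and $h=\rho*f$, we also use $\|h(t)\|_\infty\le\|\rho\|_2\|f(t)\|_2$. This gives

$$v\le k+\|f\|_2\Big(\int_0^\infty\min\{(8\pi D(k)\tau)^{-d/2},\|\rho\|_2^2\}\,d\tau\Big)^{1/2}\le k+\frac{C\|f\|_2}{\sqrt{D(k)}}.$$

Let $\bar u_\theta$ be the solution with source $h\ge0$ and initial value $\theta$. Then $\bar u_\theta-2\theta$ is admissible, so these bounds also hold for $\bar u[h]$. Taking $k=1/2$ shows that $c_{m,\rho}>0$. Taking $k=(m-1)/(m+3)$ gives the lower bound in (5).

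We next use the scalings

$$\begin{aligned}d=1:&\quad \bar u=A\,\tilde u(t/T,x/\ell),\quad h=(A/T)\,g(t/T,x/\ell),\quad\ell^2=TA^{m-1};\\ d\ge3:&\quad \bar u=A\,\tilde u(A^{m-1}t,x),\quad f=A^mg(A^{m-1}t,x).\end{aligned}\tag{6}$$

They multiply the cost by $A^{(m+3)/2}T^{-1/2}$ and by $A^{m+1}$, respectively. A source can be delayed so that a given exceedance occurs at the final time. By $L^1$ stability, it can also be smoothed. Hence, for nonnegative sources,

$$\begin{aligned}d=1:&\quad\|\bar u[h]\|_\infty>A\ \Longrightarrow\ \mathcal E(h)\ge I_1(A),\\ d\ge3:&\quad\|\bar u[\rho*f]\|_\infty>A\ \Longrightarrow\ \mathcal E(f)\ge I_d(A).\end{aligned}\tag{7}$$

Let $f^*(t,\cdot)$ be the symmetric decreasing rearrangement of $|f(t,\cdot)|$. By Riesz's inequality [19, Theorem 3.7], Lemma 2 applies with $\bar h=\rho*f^*$. Since $\mathcal E(\rho*f^*)\le\mathcal E(f^*)=\mathcal E(f)$, (7) gives $v\le A$.

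For the upper bounds on the constants, take $T=1$. Let $z$ solve the linear heat equation with zero initial value and a smooth, compactly supported, radially nonincreasing source $h\ge0$, normalized so that $\max z=1$. For $d\ge3$, choose $h$ of the form $\rho*g$ with $g\ge0$.

For every $\delta>0$, the function $z-\delta$ is admissible with $a=1$. Lemma 2 gives $\|\bar u[h]\|_\infty\ge1$, and (7) shows that both constants are finite. For $d=1$, let $h$ approximate a multiple of the backward heat kernel. Its cost then approaches $\frac12\big(\int_0^1(8\pi\tau)^{-1/2}d\tau\big)^{-1}=\sqrt{\pi/2}$, which completes (5).

*Proof for $d=2$.* Put $r=\|f\|_2=O(A^{(m+1)/2}/\sqrt{\log A})$. Fix $t\le T$, a small $\theta>0$ and a large integer $n$. Extend $v_+$ and $f$ by zero to negative times.

Let $\tau_j=TA^{-j(m-1)/n}$ for $0\le j\le n$, and let $r_j$ be the norm of $f$ on $(t-\tau_j,t-\tau_{j+1})$. Define

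$$k_0=\theta A,\qquad k_{j+1}=k_j+r_j\sqrt{\frac{(m-1)\log A}{8\pi nD(k_j)}}+\frac r{\sqrt{D(\theta A)}}.$$

We claim that

$$\|(v(t-\tau_j)-k_j)_+\|_2\le r\sqrt{\tau_j}. \tag{8}$$

This is trivial for $j=0$. Assume it for $j$, and apply (3) at level $k_j$ between the times $t-\tau_j$ and $t-\tau_{j+1}$. There are three contributions.

- By (4), the initial term is at most $r/\sqrt{D(\theta A)}$ pointwise.
- By (4) and Cauchy–Schwarz, sources with time lag at least $\tau_{j+1}$ contribute at most $r_j[\log(\tau_j/\tau_{j+1})/(8\pi D(k_j))]^{1/2}$ pointwise.
- The remaining sources contribute at most $r\sqrt{\tau_{j+1}}$ in $L^2$.

The first two bounds add up to $k_{j+1}-k_j$, so (8) follows for $j+1$. One more application of (3) gives

$$v(t)\le k_n+\frac r{\sqrt{D(\theta A)}}+\|\rho\|_2\,r\sqrt{\tau_n}=k_n+o(A).$$

Now set $\Psi(k)=\int_0^k\sqrt D=\frac2{m+1}k^{(m+1)/2}$. For large $A$ we have $k_{j+1}/k_j\le1+C_\theta n^{-1/2}$. Also $\sum r_j\le r\sqrt n$, and so $k_n\le C_\theta A$. Summing the increments of $\Psi$ yields

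$$\Psi(k_n)\le\Psi(\theta A)+(1+C_\theta n^{-1/2})\,r\sqrt{\frac{(m-1)\log A}{8\pi}}+o(\Psi(A)).$$

The hypothesis on $f$ says exactly that $r\sqrt{(m-1)\log A/(8\pi)}\le\sqrt{1-\varepsilon}\,\Psi(A)$. Choosing $\theta$ small, then $n$ large, and then $A$ large, we obtain $v(t)\le A$. ∎

### B. Cheap controls cannot produce a peak

**Proposition 5.** *Suppose that $\mathcal E(f)\le(1-\varepsilon)I_d(A)$ almost surely. With probability at least $1-C/A$, the regularized solution of (2) satisfies*

$$|u(t,x)|\le A+C\log A\qquad\text{for }t\le T,\ |x|\le A^{m/2}.$$

*Proof.* Put $B=A^m$, and define

$$[x]^2=\sum_i\Big(\frac{2L}\pi\Big)^2\sin^2\frac{\pi x_i}{2L},\qquad\psi=(B^{2m}+[x]^2)^{1/(2m)},\qquad\chi=\psi-B.$$

On the fundamental cube, $\frac2\pi|x|\le[x]\le|x|$. Direct calculation gives

$$|\nabla\chi|\le\psi^{1-m},\qquad\log\Big(1+\int e^{-\chi}\Big)\le C\log A,\qquad\chi\le1\ \text{ for }|x|\le A^{m/2}.$$

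Choose $a$ as a smooth function of $(x,u(t,x))$ such that

$$1\le a\le(3\psi)^{m-1},\qquad a=D(u)\ \text{ where }2\le u\le2\psi.$$

Then $a|\nabla\chi|^2\le1$. Let $y_1$ and $y_4$ be the solutions in Lemma 1 with $\lambda=1$ and $\lambda=4$. With probability at least $1-C/A$,

$$(\lambda-1)\chi-\eta\le y_\lambda\le(\lambda+1)\chi+\eta,\qquad\eta=C\log A\ge M+2.$$

We work on this event and set $v_\lambda=u-y_\lambda-2\eta$. Then $v_\lambda(0)<0$ and $u\ge v_\lambda+2$. As long as $u<2\psi$ everywhere, the noise cancels and

$$\partial_tv_\lambda=\nabla\cdot(a\nabla v_\lambda)+\rho*f,\qquad a=D(u)\ge D(v_\lambda)\qquad\text{on }\{v_\lambda>0\}.$$

The maximum principle gives $v_1\le\int_0^T\|\rho*f\|_\infty\,dt\le CA^{(m+1)/2}$. Therefore

$$u\le2\chi+3\eta+CA^{(m+1)/2}\le2\chi+B<2\psi.$$

By continuity, this holds on the whole time interval.

It follows that $v_4<B-\chi$, which is negative for $|x|\ge CA^{m^2}$. Thus $v_4$ is admissible on a ball well inside the fundamental cube. Proposition 4 gives $v_4\le A$, and hence $u\le A+5\chi+3\eta$. The same argument applies to $-u$. ∎

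### C. Slightly more expensive controls do produce a peak

**Proposition 6.** *There are a deterministic control $f$ and a smooth probability density $\zeta$, both supported in $|x|<A^{m/2}$, such that $\mathcal E(f)\le(1+\varepsilon)I_d(A)$ and*

$$\mathbb P\Big(\int\zeta\,u(T)>A\Big)\longrightarrow1,$$

*uniformly in $L$ and $U_0$.*

For any control with this cost, Proposition 5 applied at height $2A$ shows that, with probability tending to one,

$$|u|\le3A\qquad\text{for }t\le T,\ |x|\le A^{m/2}. \tag{9}$$

*Proof for $d\ne2$.* Choose $g$ in the definition of $c_m$ or $c_{m,\rho}$, with cost at most $1+\varepsilon$ times the infimum. Let $\bar u$ be the corresponding solution on $[0,S]$, where $S=1$ if $d=1$. Choose a smooth, compactly supported probability density $\tilde\zeta$ with $\int\tilde\zeta\,\bar u(S)>1$.

Obtain $f$ by rescaling $g$ as in (6). For $d\ge3$, also shift it in time so that it acts on $[T-SA^{1-m},T]$. Let $\tilde u$ be the correspondingly rescaled solution of (2), without regularization. Put

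$$Z(t)=\int_0^t(\Phi(\tilde u)-\Phi(\bar u))\,dt'.$$

Then $\Delta Z=\tilde u-\bar u-e$. The error $e$ consists of the rescaled initial value, the rescaled noise and, for $d=1$, the mollification error of $g$.

These terms tend to zero in probability in $L^\infty_tL^2_{\rm loc}$. For the noise, use Doob's inequality and $\mathbb EW(t,x)^2=t\|\rho\|_2^2$. For the initial value when $d\ge3$, use Proposition 5 with zero control at height $\sqrt A$.

Fix $R$ and let $\omega=(e^{-|x|}-e^{-R})_+^2$, so that $|\nabla\omega|\le2\omega+2e^{-R}\sqrt\omega$. On the event (9), we have $|Z_t|\le C$ and $Z_t^2\le CZ_t(\tilde u-\bar u)$ on the support of $\omega$, with $C$ independent of $R$. Following Oleinik's uniqueness argument [1], multiply the equation for $Z$ by $\omega Z_t$:

$$\frac12\frac d{dt}\int\omega|\nabla Z|^2+\frac1C\int\omega Z_t^2\le\int\omega|e||Z_t|+\int|\nabla\omega||\nabla Z||Z_t|.$$

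Young's and Gronwall's inequalities give

$$\int\omega|\nabla Z(S)|^2\le C\int_0^S\!\!\int_{|x|<R}e^2+CR^d\exp(-2R).$$

Let $A\to\infty$ and then $R\to\infty$. We find that

$$\int\tilde\zeta\,(\tilde u-\bar u)(S)=\int\tilde\zeta\,e(S)-\int\nabla\tilde\zeta\cdot\nabla Z(S)\longrightarrow0$$

in probability. Undoing the scaling proves the claim.

*Proof for $d=2$.* We construct a target profile, compute its cost, and show that the solution follows it from below up to a small error.

*Step 1: the profile.* Fix a small $\gamma>0$, and put

$$\tau_0=A^{m-1-\gamma},\qquad\tau_1=A^{2\gamma},\qquad N=\log(\tau_0/\tau_1),$$

$$\theta=(\log A)^{-3},\qquad\ell=A^{(m-1)/2},\qquad R=\ell(\log A)^2.$$

By approximating $(1+\gamma)z^{2/(m+1)}$, choose a nondecreasing function $\Theta$ on $[0,1]$ that vanishes near zero, has all its positive powers smooth, and satisfies

$$\Theta(1)=1+\gamma,\qquad\int_0^1\Theta^{m-1}\Theta'^2\,dz\le\frac{4(1+2\gamma)^{m+1}}{(m+1)^2}.$$

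In particular, $\Theta'\le C\Theta^{5/6}$.

Let $G_\tau=(4\pi\tau)^{-1}e^{-|x|^2/4\tau}$ and $\xi(\tau,x)=4\pi\int_\tau^{\tau_0}G_s(x)\,ds$. Then

$$0\le\xi\le\xi(\tau,0)=\log(\tau_0/\tau),\qquad\Delta\xi=4\pi(G_{\tau_0}-G_\tau),$$

$$|\nabla\xi|\le\frac C{\sqrt\tau+|x|},\qquad|\nabla^j\xi|\le C\tau^{-j/2}\quad(1\le j\le3).$$

On an interval $[t_0,T]$, define

$$\phi(t,x)=A\big[\theta+\Theta(\xi(\tau(t),x)/N)\big],\qquad\dot\tau=-b,\qquad b=D(\phi(t,0)),$$

where $\tau(t_0)=\tau_0$ and $\tau(T)=\tau_1$. These conditions determine $t_0$, and $T-t_0\le\tau_0/D(\theta A)\to0$. On this interval set $f=\phi_t-\Delta\Phi(\phi)$. Both $f$ and $\nabla\phi$ vanish for $|x|\ge\sqrt{\tau_0}$, because $\xi\le C$ there.

On $[0,t_0)$, set $\phi=\theta At/t_0$ and $f=(\theta A/t_0)\mathbf 1_{\{|x|\le2R\}}$.

*Step 2: the cost.* The first time interval costs $O(\theta^2A^2R^2)=O(A^{m+1}/\log^2A)$. On the second interval, $D(\phi)\le b$ and

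$$f=\frac{4\pi A}N\,(b+D(\phi))\,\Theta'(\xi/N)\,G_\tau+O\Big(\frac{Ab}NG_{\tau_0}+\frac{Ab}{N^2}|\nabla\xi|^2\Big).$$

We have $|dt|=d\tau/b$, $\|G_\tau\|_2^2=1/(8\pi\tau)$ and $\int|\nabla\xi|^4dx\le C/\tau$. Hence the remainder has cost $O(A^{m+1}/N^2)$.

Put $z=\log(\tau_0/\tau)/N$. Since $|\xi(\tau,x)-\xi(\tau,0)|\le C|x|/\sqrt\tau$,

$$\|\Theta'(\xi/N)G_\tau\|_2^2=\frac{\Theta'(z)^2+O(1/N)}{8\pi\tau}.$$

Consequently,

$$\mathcal E(f)\le\frac{4\pi A^{m+1}}N\Big(\int_0^1\Theta^{m-1}\Theta'^2\,dz+o(1)\Big).$$

As $N=(m-1-3\gamma)\log A$, this is at most $(1+\varepsilon)I_2(A)$ when $\gamma$ is small.

The error $e=f-\rho*f$ vanishes for $t<t_0$ and $|x|\le R$. For $t>t_0$, the derivative bounds on $\xi$ give $\|\nabla f\|_\infty\le C\theta^{-2}Ab\tau^{-3/2}$. Thus, with suprema taken over $|x|\le R$,

$$\int_0^T\|e\|_\infty\,dt\le C\theta^{-2}A^{1-\gamma}\le\eta:=A^{1-\gamma/2}. \tag{10}$$

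*Step 3: stability.* Let $u$ be the regularized solution and $w=\phi-u$. On $|x|\le R$,

$$dw=\nabla\cdot(D_\nu(u)\nabla w+q)\,dt+e\,dt-dW,\qquad q=(D(\phi)-D_\nu(u))\nabla\phi.$$

Fix $p>2+2(m-1)/\gamma$. Let $\kappa$ be continuous and nonincreasing, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. Define $F$ by

$$F(0)=F'(0)=0,\qquad F''(w)=w_+^{p-2}\,\kappa\big(w/(\theta A)\big).$$

Monotonicity of $\kappa$ gives $wF'+w^2F''\le CF$. Hence $\eta F'+\eta^2F''\le C(F+\eta^p)$.

Choose a smooth weight $\omega\ge0$ that equals $1$ on $|x|\le\ell$, decays like $\exp(-|x|/\ell)$, and is cut off at $|x|=R$. We can arrange that

$$\int\omega\le C\ell^2,\qquad|\Delta\omega|\le C\ell^{-2}\omega+\exp(-\tfrac12\log^2A)\,\mathbf 1_{\{|x|\le R\}}.$$

Let $t_*$ be the first time at which $|u|>3A$ somewhere in $|x|\le R$. Before $t_*$, Itô's formula gives the following four contributions to the drift of $\int\omega F(w)$.

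1. The diffusion term satisfies
$$-\int\omega F''(w)\big(D_\nu(u)|\nabla w|^2+q\cdot\nabla w\big)\le\frac14\int\omega F''(w)\frac{|q|^2}{D_\nu(u)}.$$
Where $F''(w)q\ne0$, we have $t>t_0$ and $\phi/2\le u\le\phi$. Therefore
$$\frac{|q|^2}{D_\nu(u)}\le Cw^2b\,\frac{|\nabla\phi|^2}{\phi^2}\le Cw^2\,\frac{b\,\theta^{-1/3}}{N^2\tau}\le Cw^2\,\frac b{N\tau}.$$
This term is thus at most $Cb(N\tau)^{-1}\int\omega F(w)$. Note that $\int_{t_0}^Tb(N\tau)^{-1}dt=1$.

2. On the support of $\nabla\omega$, the profile $\phi$ is constant in space. The term containing $\nabla\omega$ therefore equals
$$\int\Delta\omega\int_0^wF'(s)D_\nu(\phi-s)\,ds\,dx.$$
The inner integral lies between $0$ and $C\ell^2F(w)$. This term is at most $C\int\omega F(w)+1$.

3. The source contributes at most $C\eta^{-1}\|e\|_\infty\big(\int\omega F(w)+\eta^p\ell^2\big)$.

4. The Itô correction is at most $C\big(\int\omega F(w)+\eta^p\ell^2\big)$.

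Since $w(0)\le M$, Gronwall's inequality and (10) yield

$$\mathbb E\int\omega F(w(T\wedge t_*))\le C\eta^p\ell^2.$$

Let $\zeta$ be a fixed smooth probability density in the unit disc. Jensen's and Markov's inequalities give

$$\mathbb P\Big(\int\zeta\,w(T)\ge\frac{\theta A}4,\ t_*\ge T\Big)\le C\theta^{-p}A^{m-1-p\gamma/2}\longrightarrow0.$$

By (9), $\mathbb P(t_*<T)\to0$. Finally, $\phi(T,x)\ge(1+\gamma-o(1))A$ on the unit disc. Hence $\int\zeta u(T)\ge(1+\gamma/2)A$ with probability tending to one, and this passes to the limit $\nu\to0$. ∎

### D. Proof of the theorems

*Upper bounds.* For a bounded Borel functional $\mathcal F$, the Boué–Dupuis formula [14] states that

$$-\log\mathbb E\,e^{-\mathcal F(\beta)}=\inf_f\mathbb E\Big[\mathcal E(f)+\mathcal F\Big(\beta+\int_0^\cdot f\Big)\Big],$$

where the infimum is over predictable controls.

Let $E$ be the event that the regularized solution of (1) violates the bound in Proposition 5. Put $I=(1-\varepsilon)I_d(A)$ and $\mathcal F=I\,\mathbf 1_{E^c}$. Given $f$, let $\hat f$ be $f$ stopped when its cost reaches $I$. The quantity in brackets is at least $I$ unless $\beta+\int\hat f\in E$. By Proposition 5, this has probability at most $C/A$. Hence

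$$\mathbb P(E)\le\mathbb E\,e^{-\mathcal F}\le e^{-(1-C/A)I}.$$

Apply this at height $(1-\varepsilon)A$, let $\nu\to0$, and recall that $\varepsilon$ is arbitrary. This proves the upper bound in Theorem 1.

The estimate is uniform in the center of the ball, so

$$\mathbb P\Big(\sup_{[0,T]\times\mathbb T}|U|>A\Big)\le CL^de^{-(1-o(1))I_d(A)}.$$

A direct calculation gives $I_d(A_L)\sim d\log L$. Taking $A=(1+\varepsilon)A_L$ proves the upper bound in Theorem 2.

*Lower bounds.* By comparison, we may take $U_0\equiv-M$, so that $U$ is stationary in space. Let $f$ be given by Proposition 6, and let $r=\|f\|_2$. By the Cameron–Martin theorem, the law $\mathbb Q$ of $\beta+\int f$ has density $e^{rX-r^2/2}$, where $X$ is standard normal under $\mathbb P$.

Let $E=\{\sup_{|x|<A^{m/2}}U(T,x)>A\}$. Since $\mathbb Q(E)\to1$,

$$\mathbb P(E)\ge e^{-r^2/2-2r}\,\mathbb Q\big(E\cap\{X\le r+2\}\big)\ge\tfrac12e^{-r^2/2-2r}.$$

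Covering the ball by unit balls loses only a power of $A$. This completes the proof of Theorem 1.

For Theorem 2, take $A=(1-\varepsilon)A_L$. We can choose $f$ with $r^2/2\le(1-\varepsilon/2)\,d\log L$. The torus contains $n=L^{d-o(1)}$ translates of $f$ with disjoint supports. The average $\bar{\mathbb Q}$ of the corresponding shifted laws has density

$$Y=\frac1n\sum_{i=1}^ne^{rX_i-r^2/2},$$

where the $X_i$ are independent standard normals.

We use the classical truncated second moment argument. Put $K=(\log L)^{1/4}$ and discard the summands with $X_i>r+K$. The discarded part has mean $\mathbb P(X>K)\to0$. The remaining part has variance at most $n^{-1}e^{r^2/2+rK}\to0$. Hence $\mathbb E|Y-1|\to0$, and

$$\mathbb P\Big(\sup_{\mathbb T}U(T)>A\Big)\ge\bar{\mathbb Q}\Big(\sup_{\mathbb T}U(T)>A\Big)-\mathbb E|Y-1|\longrightarrow1.$$

Applying the same argument to $-U$ treats the dips. ∎

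### E. Discussion

Theorem 2 supplies a time-dependent criterion of the kind sought in [3]. For a large domain, the relevant quantity is $I_d(A)/(d\log L)$. If it stays below one by a fixed margin, peaks and dips of size $A$ occur with probability tending to one. If it stays above one by a fixed margin, they occur with probability tending to zero. In particular, every fixed threshold is crossed once the domain is large enough.

These waves do not come from modulation instability. Two solutions driven by the same noise contract in $L^1$. Moreover, the linear equation has a Gaussian solution whose maximum has order $(\log L)^{1/2}$, and $A_L$ is of smaller order for every $m>1$. For the one-dimensional cases $m=1.25$ and $m=1.5$ shown in [3], the tallest wave grows like $(\log L)^{8/17}$ and $(\log L)^{4/9}$, respectively.

The controls in Proposition 6 explain the three regimes.

- In one dimension, a peak of width $\sqrt{D(A)T}$ is built over the whole time interval. Its rate does not depend on the shape of $\rho$.
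- In two dimensions, all scales between the correlation length and the diffusion length contribute. The rate depends on neither $\rho$ nor $T$.
- In higher dimensions, the peak is built at the correlation length in a time of order $A^{1-m}$.

## IV. Conclusion and Future Work

We have proved that rogue heat and diffusion waves occur in both nonlinear models under short-range Gaussian forcing that is white in time. We have found their exact logarithmic probability and the leading-order height of the tallest one, for every $m>1$ and in every dimension.

The results are asymptotic and concern the continuum equation (1). They do not describe the finite-grid histograms of [3]. For $d\ne2$ the constants are characterized variationally, and we do not know closed forms for them. Natural next problems are the evaluation of $c_m$, the fluctuations of the maximum around $A_L$, and the corresponding laws for fractional diffusion.

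## References

[1] J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory* (Oxford University Press, 2007).

[2] G. Dematteis, T. Grafke and E. Vanden-Eijnden, Rogue waves and large deviations in deep sea, Proc. Natl. Acad. Sci. USA **115**, 855 (2018).

[3] C. Bayındır, Rogue heat and diffusion waves, arXiv:1907.09989.

[4] K. Dareiotis and B. Gess, Supremum estimates for degenerate, quasilinear stochastic partial differential equations, arXiv:1712.06655.

[5] K. Dareiotis, M. Gerencsér and B. Gess, Porous media equations with multiplicative space-time white noise, arXiv:2002.12924.

[6] M. Röckner, F.-Y. Wang and L. Wu, Large deviations for stochastic generalized porous media equations, Stochastic Process. Appl. **116**, 1677 (2006).

[7] R. Zhang, Large deviations for stochastic porous media equations, arXiv:2003.14213.

[8] M. Bernard, A. A. Fedorenko, P. Le Doussal and A. Rosso, The stochastic porous medium equation in one dimension, arXiv:2501.10975.

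[9] D. Conus, M. Joseph and D. Khoshnevisan, On the chaotic character of the stochastic heat equation, before the onset of intermittency, Ann. Probab. **41**, 2225 (2013).

[10] F. Pu, Spatial minimum of the stochastic heat equation with flat initial data, arXiv:2612.01117.

[11] K. Dareiotis and M. Gerencsér, On the boundedness of solutions of SPDEs, arXiv:1312.3843.

[12] J. L. Vázquez, Symmetrization and mass comparison for degenerate nonlinear parabolic and related elliptic equations, Adv. Nonlinear Stud. **5**, 87 (2005).

[13] E. A. Carlen and M. Loss, Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier–Stokes equation, Duke Math. J. **81**, 135 (1995).

[14] A. Budhiraja and P. Dupuis, A variational representation for positive functionals of infinite dimensional Brownian motion, Probab. Math. Statist. **20**, 39 (2000).

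[15] R. Bai, C. Feng and H. Zhao, Variational exponential estimates and stationary large deviations for SPDEs, arXiv:2611.05830.

[16] A. Dunlap and Y. Gu, A forward-backward SDE from the 2D nonlinear stochastic heat equation, Ann. Probab. **50**, 1204 (2022).

[17] W. Liu and M. Röckner, *Stochastic Partial Differential Equations: An Introduction* (Springer, 2015).

[18] O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type* (American Mathematical Society, 1968).

[19] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, 2001).
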